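\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{condM}{Condition M}
\newtheorem*{condD}{Condition D}
\newtheorem*{condLB}{Condition LB}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Doubly robust estimation of causal contrasts\\ at the exact sparsity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study parameters whose influence function is bilinear in two nuisance functions. Examples are treatment effects with binary or continuous treatments and means of outcomes missing not at random. Smucler, Rotnitzky and Robins gave $\ell_1$ regularized estimators of these parameters that remain asymptotically normal when one nuisance model is wrong, provided the wrong fit converges to an approximately sparse limit. We remove this proviso for the entire class. Our estimator is root-$n$ consistent and asymptotically normal if either nuisance function follows a generalized linear model with sparsity $o(\sqrt n/\log p)$, and the other needs only bounded moments. A cross-fitted version is efficient if the other function is estimated consistently, at any rate. More generally, we bound the bias by an explicit function $\rho$ of the two sparsities and the two approximation errors. The estimator runs in polynomial time, uses none of these four quantities, and is not told which model is better. For a subclass containing the standard missing data and covariance functionals, with any smooth links and $p\ge n^{1+\eta}$, we prove the converse: uniformly valid root-$n$ Wald inference is possible if and only if $\sqrt n\rho\to0$.
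\end{abstract}

\section{Introduction}

The starting point of this paper is a line of work on estimating the average treatment effect (ATE) when the number $p$ of potential confounders exceeds the sample size $n$. Two nuisance functions must be fitted, the outcome regression and the propensity score, and one would like inference to survive a poor fit of either. \citet{SRR}, henceforth SRR, treated at once all parameters $\chi$ whose influence function is bilinear in two nuisance functions $a$ and $b$. They fitted generalized linear models with sparsities $s_a$ and $s_b$, and proved asymptotic normality in two situations. In the first, both models are approximately correct and $s_as_b\log^2p=o(n)$. In the second, one model, say that for $a$, is correct with $s_a\log p=o(\sqrt n)$, while the estimator of $b$ converges to a wrong limit. This limit must itself be approximately sparse and must satisfy the product condition. SRR call this a strong requirement and leave open when it holds.

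Later work dispensed with the requirement for particular parameters. \citet{LWW} showed that $\min(s_a,s_b)\log p=o(\sqrt n)$ suffices for ATE, local ATE and a regression coefficient, and left efficiency open. For the partially linear model with bounded data and generic learners, \citet{Gu} and \citet{HS} found the minimax rate in terms of approximation and estimation errors. The latter authors list other functionals, adaptation to unknown errors, and unbounded data as open problems.

Our aim is to settle the question for sparse generalized linear models and the whole class of SRR. Suppose that $c\in\{a,b\}$ lies within distance $\delta_c$ of an $s_c$-sparse model, where $\delta_c=1$ means that $c$ is unrestricted. Let $e_c\asymp\delta_c+\sqrt{s_c\log(p)/n}$ be the usual rate for estimating $c$, and put
\[
\rho=\min\{e_a^2+\delta_ae_b,\ e_b^2+\delta_be_a\}.
\]
The usual bound on the bias is $e_ae_b$, which can be much larger. The expression $\rho$ is the one that Gu, and Hu and Simchi-Levi, obtained in the partially linear model. We prove the following.

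\begin{enumerate}
\item For every parameter in the class, a single estimator has error $O_P(n^{-1/2}+\rho)$ and gives a valid Wald interval whenever $\sqrt n\rho\to0$. It needs neither $s_c$, nor $\delta_c$, nor the identity of the better model. Its cross-fitted version is efficient if also $e_a,e_b\to0$. The data and the nuisance functions may be unbounded (Theorem \ref{th:upper}).
\item For nondegenerate parameters in the subclass of \citet{R08}, and for any pair of links, no estimator improves on this rate when $p\ge n^{2+\eta}$. The condition $\sqrt n\rho\to0$ is necessary already when $p\ge n^{1+\eta}$ (Theorem \ref{th:lower} and Corollary \ref{cor}).
\end{enumerate}

Two devices give the first result. An exponential weights algorithm corrects each fit so that its error is nearly orthogonal, in the population, to the directions in which the other model can move. A clipping rule then combines the two corrections so that the unnecessary one does no harm.

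Section \ref{sec:setup} describes the parameters and Section \ref{sec:est} the estimator. Section \ref{sec:models} defines the models and explains the construction informally. The results are in Section \ref{sec:results}. Section \ref{sec:lit} compares them with earlier work, and Section \ref{sec:disc} says what remains open. Appendix A analyzes the nuisance estimators, and Appendices B and C prove the upper and lower bounds.

\section{The setup}\label{sec:setup}

We observe $n$ independent copies of $O\sim P$, where $O$ includes a covariate $Z$. All objects may change with $n$, except the links and the constants $K,\alpha,A$ below. Limit statements therefore hold uniformly over the laws that satisfy our conditions.

\begin{definition}[SRR]
A parameter $\chi$ is in the \emph{bilinear influence function (BIF) class} if its influence function is $\chi^1=\Upsilon(a,b)-\chi$, where
\[
\Upsilon(f,g)=Sf(Z)g(Z)+m_a(O,f)+m_b(O,g)+S_0 .
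\]
Here $S$ and $S_0$ are known statistics, $S$ has constant sign, and $m_a,m_b$ are known and linear in their second argument, with expectations continuous on $L_2(P_Z)$.
\end{definition}

Replacing $\chi$ by $-\chi$ if necessary, we take $S\ge0$. For $c\in\{a,b\}$ let $\bar c$ denote the other letter, and define
\[
U_c(f,h)=Sf(Z)h(Z)+m_{\bar c}(O,h),\qquad \langle f,h\rangle=E\{Sf(Z)h(Z)\}.
\]
We assume throughout that
\begin{equation}\label{eq:basic}
\chi=E\Upsilon(a,b),\qquad EU_a(a,h)=EU_b(b,h)=0\quad\text{for all }h\in L_2(P_Z).
\end{equation}
These identities hold in the BIF class under a mild regularity condition (SRR, Proposition 1; \citealp{RSR}), and they are all that we use of the definition. By linearity they give
\begin{equation}\label{eq:mixed}
EU_c(f,h)=\langle f-c,h\rangle,\qquad E\Upsilon(f,g)-\chi=\langle f-a,g-b\rangle .
\end{equation}

\begin{example}[Missing outcomes]\label{ex:miss}
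Let $Y$ be observed when $D=1$. Suppose that, given $Z$, its law when $D=0$ is its law when $D=1$ tilted by $e^{\tau Y}$, with $\tau$ known. Then $\chi=-EY$ has
\[
S=De^{\tau Y},\quad m_a(O,h)=-(1-D)h,\quad m_b(O,h)=-DYe^{\tau Y}h,\quad S_0=-DY.
\]
For $\tau=0$ one may instead take $S=D$, $m_a=-h$, $m_b=-DYh$ and $S_0=0$. Then $a=E(Y|D=1,Z)$ and $b=1/P(D=1|Z)$. ATE is a difference of two such parameters.
\end{example}

\begin{example}[Expected conditional covariance]\label{ex:cov}
The parameter $E\operatorname{cov}(Y,D|Z)$ has $S=1$, $m_a=-Dh$, $m_b=-Yh$ and $S_0=DY$, with $a=E(Y|Z)$ and $b=E(D|Z)$.
\end{example}

\begin{example}[Continuous treatment]\label{ex:cont}
Let $Z=(D,L)$ with $D\in[0,1]$, and let $a=E(Y|Z)$. The parameter $-E\int a(u,L)w(u)\,du$ has $S=1$, $m_a=-\int h(u,L)w(u)\,du$, $m_b=-Yh$ and $S_0=0$.
\end{example}

\section{The proposed estimator}\label{sec:est}

The analyst chooses a dictionary $\phi=(\phi_1,\dots,\phi_p)^\top$ of functions of $Z$ and increasing links $\varphi_a,\varphi_b$, with antiderivatives $\Phi_a,\Phi_b$. A decreasing link is handled by changing the sign of its argument.

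Split the data into $\cD_1$ and $\cD_2$, each of size $m\le n/3$, and $\cD_3$, of size $N=n-2m$. The default is $m=\lfloor n/3\rfloor$. Let $\Pn_k$ denote the average over $\cD_k$, and put
\[
\ell=\log(2np),\qquad \lambda=\sqrt{\ell/m},\qquad [x]_M=\max\{-M,\min(x,M)\}.
\]
Vector norms are written $|\cdot|_1$ and $|\cdot|_2$. The procedure uses a radius $K$ and a tuning constant $A\ge1$.

\subsection{Initial fits}

For $c\in\{a,b\}$, solve the convex problem
\begin{equation}\label{eq:lasso}
\wt\theta_c\in\arg\min_{|\theta|_2\le K}\ \Pn_1\{S\Phi_c(\theta^\top\phi)\}+\sum_{j=1}^p\theta_j\,\Pn_1[m_{\bar c}(O,\phi_j)]_{1/\lambda}+A\lambda|\theta|_1 .
\end{equation}
Apart from the constraint and the clipping, this is the unweighted loss of SRR. Set $\wt c=\varphi_c(\wt\theta_c^\top\phi)$ and $\psi^c_j=\varphi_c'(\wt\theta_c^\top\phi)\phi_j$.

\subsection{Sequential calibration}\label{sec:cal}

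For each $c$ we build a correction $v_c$ from $\cD_2=\{O_1,\dots,O_m\}$. The test functions come from the \emph{other} model: let $\psi_{\pm j}=\pm\psi_j^{\bar c}$ for $1\le j\le p$. Start from weights $w_{1j}=1/(2np)$ for $j\in\{\pm1,\dots,\pm p\}$. For $t=1,\dots,m$, do the following.
\begin{enumerate}
\item Put $\Omega_t=1+\sum_jw_{tj}$ and $u_t=(\lambda\Omega_t)^{-1}\sum_jw_{tj}\psi_j$.
\item Let $v_t(z)$ be the real solution of $v+v^3=u_t(z)$.
\item Evaluate $x_{tj}=-\lambda U_c(\wt c+v_t,\psi_j)$ at $O_t$, and update
\[
w_{t+1,j}=w_{tj}\,\exp([x_{tj}]_1)\big/(1+A\lambda^2).
\]
\end{enumerate}
Return $v_c=m^{-1}\sum_tv_t$, and write $\wh c=\wt c+v_c$. The pass through $\cD_2$, and each later evaluation of $v_c$, takes $O(mp)$ operations and function evaluations.

\subsection{The clipped one-step estimator}

With $H_c=\Pn_3(Sv_c^2)$, the estimator is
\begin{equation}\label{eq:est}
\wh\chi=\Pn_3\Upsilon(\wt a,\wt b)+\big[\Pn_3U_a(\wt a,v_b)\big]_{H_b}+\big[\Pn_3U_b(\wt b,v_a)\big]_{H_a}.
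\end{equation}
The variance estimator $\wh V$ is the empirical variance over $\cD_3$ of
\[
\wh\Upsilon=\Upsilon(\wt a,\wt b)+U_a(\wt a,v_b)+U_b(\wt b,v_a).
\]
When $m=n/3$, the cross-fitted estimator $\wh\chi_{\rm cf}$ is the average of \eqref{eq:est} over the three cyclic permutations of the samples.

\section{Models}\label{sec:models}

We write $\|X\|_{L_q}=(E|X|^q)^{1/q}$. For functions of $Z$ we also use
\[
\|h\|_q=\{E(S|h|^q)\}^{1/q},\qquad G(h)=\tfrac12\|h\|_2^2+\tfrac14\|h\|_4^4 .
\]
For bounded $h$, the quantity $G(h)$ is of order $\|h\|_2^2$.

\begin{definition}\label{def:class}
For $s\ge1$ and $0\le\delta<1$, the class $\cG_c(s,\delta)$ consists of the functions $\varphi_c(\theta^\top\phi)+r$ with
\[
|\theta|_2\le K,\qquad \sum_{j=1}^p\min(|\theta_j|/\lambda,1)\le s,\qquad G(r)\le\delta^2 .
\]
The class $\cG_c(s,1)$ contains all functions. If $a\in\cG_a(s_a,\delta_a)$ and $b\in\cG_b(s_b,\delta_b)$, we put
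\[
\epsilon_c=\lambda\sqrt{s_c},\qquad e_c=\min(1,\delta_c+\epsilon_c),\qquad \rho_c=e_c^2+\delta_ce_{\bar c},\qquad \rho=\min(\rho_a,\rho_b).
\]
\end{definition}

The second constraint is the capped-$\ell_1$ sparsity of \citet{ZZ}. It holds when $\theta$ has at most $s$ nonzero entries. In the next examples $p\ge n$ and $m=\lfloor n/3\rfloor$, so that $\lambda^2\asymp\log(p)/n$.

\begin{example}[One arbitrary nuisance function]\label{ex:one}
If $\delta_a\le C\epsilon_a^2$, then $\rho\le C's_a\log(p)/n$ whatever $b$ is. When $E(S|Z)$ is bounded, this covers the hypothesis on $a$ in the model double robustness result of SRR (their Theorem 4). None of their hypotheses on the limits of the estimators of $b$ is needed.
\end{example}

\begin{example}[Two approximately sparse functions]\label{ex:two}
If $\delta_a=\delta_b=0$, then $\rho\le C\min(s_a,s_b)\log(p)/n$. If instead $\delta_c\asymp\epsilon_c\to0$, as in the rate double robustness results of SRR, then $\rho\asymp\sqrt{s_as_b}\log(p)/n$.
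\end{example}

\begin{example}[Polynomial decay]\label{ex:decay}
Suppose that $c=\varphi_c(\theta^\top\phi)$, that the $j$th largest coefficient is $O(j^{-\beta_c})$, and that $\log p=O(\log n)$. If $\beta_c>1$, we may take $\delta_c=0$ and $s_c\asymp\lambda^{-1/\beta_c}$. Hence $\sqrt n\rho\to0$ when $\max(\beta_a,\beta_b)>1$. The corresponding condition in SRR is $1/\beta_a+1/\beta_b<2$.
\end{example}

\subsection{Heuristic motivation}

Suppose that the model for $a$ is the good one. Then $a-\wt a$ is close to a combination of the $\psi^a_j$ whose coefficients have $\ell_1$ norm of order $e_a^2/\lambda$. By \eqref{eq:mixed}, the bias of $\Upsilon(\wt a,\wh b)$ is then of order $\rho_a$, provided that
\[
\max_j|\langle b-\wh b,\psi_j^a\rangle|\lesssim\lambda\qquad\text{and}\qquad\|b-\wh b\|_2\lesssim e_b.
\]
A regularized fit of $b$ satisfies the sample version of the first inequality. SRR pass to the population version by means of a sparse limit. In Section \ref{sec:cal}, each $v_t$ is fixed before $O_t$ is seen, so the passage needs only a martingale bound. The cubic term controls the fourth moment of $v_t$.

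The useful correction $\Pn_3U_a(\wt a,v_b)$ is roughly at most $e_a\|v_b\|_2$ in size. Clipping it at $\|v_b\|_2^2$ changes it by at most $\max_{x\ge0}(e_ax-x^2)=e_a^2/4$. The other correction is clipped at $\|v_a\|_2^2\lesssim e_a^2$. Both errors are affordable, and the same reasoning applies with $a$ and $b$ exchanged.

\section{Asymptotic results}\label{sec:results}

\subsection{Rate and model double robustness}

\begin{condM}
The norms $\|S\|_{L_8}$, $\|a\|_{L_8}$, $\|b\|_{L_8}$ and $\|S_0\|_{L_3}$ are at most $K$. For some $\alpha\in(0,1/10]$, both $c$ and all $h$,
\[
\|m_c(O,h)\|_{L_{2+\alpha}}\le K\|h\|_{4-\alpha}.
\]
\end{condM}

If $m_c(O,h)=S_ch(Z)$, H\"older's inequality shows that the last display holds when $S_cE(S|Z)^{-1/3}$ has a bounded eighth moment. Thus Gaussian covariates with a logistic propensity score are allowed. In Example \ref{ex:cont} it holds if $Y$ has a bounded eighth moment, $w$ is bounded, and the density of $D$ given $L$ is bounded below.

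\begin{condD}
For all unit vectors $\gamma$ and all $q\ge1$, we have $\|\gamma^\top\phi\|_{L_q}\le K\sqrt q$ and $\|\gamma^\top\phi\|_2^2\ge1/K$. Each link is twice continuously differentiable on $\mathbb R$, with $\varphi_c'>0$ and $|\varphi_c''(x)|\le Ke^{K|x|}$.
\end{condD}

This is a sub-Gaussian design condition, as in Theorems 3 and 4 of SRR. The identity, exponential, logistic and reciprocal logistic links all qualify.

\begin{theorem}\label{th:upper}
Assume Conditions M and D and $\ell\le\sqrt m$. Let $a\in\cG_a(s_a,\delta_a)$ and $b\in\cG_b(s_b,\delta_b)$. There is a constant $A_0$, depending only on $K$, $\alpha$ and the links, such that the following hold for every fixed $A\ge A_0$.

(1) We have
\[
\wh\chi-\chi=(\Pn_3-P)\wh\Upsilon+O_P(\rho)+o_P(n^{-1/2})=O_P(n^{-1/2}+\rho).
\]

(2) If $\sqrt n\rho_a\to0$, then
\[
\wh\chi-\chi=\Pn_3\{\Upsilon(a,\wh b)-\chi\}+o_P(n^{-1/2}),\qquad \wh V=\Var\{\Upsilon(a,\wh b)\mid\cD_1,\cD_2\}+o_P(1).
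\]
If $\sqrt n\rho_b\to0$, the same holds with $\Upsilon(\wh a,b)$. Whenever $\sqrt n\rho\to0$ we have $\wh V=O_P(1)$, and if also $1/\wh V=O_P(1)$, then
\[
\sqrt{N/\wh V}\,(\wh\chi-\chi)\rightsquigarrow \mathcal N(0,1).
\]

(3) If $\sqrt n\rho\to0$ and $e_a+e_b\to0$, then
\[
\wh\chi-\chi=\Pn_3\chi^1+o_P(n^{-1/2}),\qquad \wh V=E\{(\chi^1)^2\}+o_P(1).
\]
In particular, for $m=n/3$, the difference $\wh\chi_{\rm cf}-\chi$ is the full-sample mean of $\chi^1$ up to $o_P(n^{-1/2})$.
\end{theorem}

\begin{remark}\label{rem:var}
The requirement $1/\wh V=O_P(1)$ excludes a degenerate limit. It holds if $\Var\Upsilon(a,h)$ and $\Var\Upsilon(h,b)$ are bounded below uniformly in $h$. In part (3) it holds if $\Var\chi^1$ is bounded below. It can always be enforced by adding independent standard normal noise to $S_0$, which leaves $\chi$ unchanged.
\end{remark}

\begin{remark}
Taking $m=o(n)$ multiplies $\rho$ by $O(n/m)$, a factor that may diverge arbitrarily slowly. With this choice, the one estimator $\wh\chi$ is asymptotically normal in part (2) and efficient in part (3). For ATE, one subtracts the expansions for the two arms, computed with the same split.
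\end{remark}

\subsection{Optimality}

The lower bound concerns parameters of the form studied by \citet{R08}.

\begin{condLB}
We have $O=(W,Z)$ and $m_c(O,h)=S_ch(Z)$, where $S,S_a,S_b,S_0$ are fixed functions of $W$. There is a fixed law $Q$ of $W$ such that:
\begin{itemize}
\item[a)] under $Q$ these four statistics are bounded, and $S,S_a,S_b$ are linearly independent;
\item[b)] $a_0=-E_QS_b/E_QS$ and $b_0=-E_QS_a/E_QS$ lie in the ranges of $\varphi_a$ and $\varphi_b$, respectively;
\item[c)] $\Upsilon(a_0,b_0)$ is not constant under $Q$.
\end{itemize}
\end{condLB}

This holds in Examples \ref{ex:miss} and \ref{ex:cov} with the usual links. For an outcome missing at random, for instance, let $D$ and $Y$ be independent Bernoulli variables under $Q$.

Let $Z$ take values in $[0,1]$. Let $R_1,R_2,\dots$ be the Rademacher functions, which are independent signs under Lebesgue measure $\mu$, and take $\phi=(1,R_1,\dots,R_{p-1})^\top$. Let $\mathcal P$ be the set of laws that satisfy Conditions M and D and have $a\in\cG_a(s_a,\delta_a)$ and $b\in\cG_b(s_b,\delta_b)$. We take $K$ large enough in terms of $Q$ and the links.

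\begin{theorem}\label{th:lower}
Assume Condition LB, $m=\lfloor n/3\rfloor$ and $p\ge n$. Let $s_a,s_b$ be integers with $2\le s_c\le1/(\lambda^2\log n)$. Fix $\eta>0$ and put
\[
\underline\rho=\delta_a\delta_b+\min(\rho,\ p^{1/2-\eta}/n).
\]
There is a constant $\kappa>0$ such that the following hold.

(1) For large $n$ there are two priors on $\mathcal P$, under each of which $\chi$ is constant, and the two values differ by at least $\kappa\underline\rho$. The total variation distance between the two resulting laws of the sample tends to zero.

(2) With the infimum taken over all estimators,
\[
\liminf_{n\to\infty}\ \inf_{\check\chi}\ \sup_{P\in\mathcal P}P\{|\check\chi-\chi|\ge\kappa(n^{-1/2}+\underline\rho)\}\ge1/4 .
\]
\end{theorem}

Thus $\wh\chi$ is minimax rate optimal whenever $\rho\le p^{1/2-\eta}/n$ for some fixed $\eta>0$. If $p\ge n^{2+\eta}$, it is rate optimal for all the sparsities and approximation errors in Theorem \ref{th:lower} simultaneously. For root-$n$ inference a much smaller $p$ suffices.

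\begin{corollary}\label{cor}
In the setting of Theorem \ref{th:lower}, suppose that $\ell\le\sqrt m$ and $p\ge n^{1+\eta}$ for some fixed $\eta>0$. Allow randomized procedures.

(1) There is an estimator with $\check\chi-\chi=O_P(n^{-1/2})$ uniformly over $\mathcal P$ if and only if $\sqrt n\rho=O(1)$.

(2) There are an estimator $\check\chi$ and a standard error $\check\sigma>0$ with $\check\sigma=O_P(n^{-1/2})$ and $(\check\chi-\chi)/\check\sigma\rightsquigarrow\mathcal N(0,1)$, both uniformly over $\mathcal P$, if and only if $\sqrt n\rho\to0$.
\end{corollary}

By Example \ref{ex:two}, the product condition of SRR cannot be weakened when approximation errors are as large as they allow. Under exact sparsity it gives way to $\min(s_a,s_b)\log p=o(\sqrt n)$.

\section{Literature review}\label{sec:lit}

We first discuss sparse models. \citet{AIW} allow an arbitrary propensity score when the outcome regression is sparse and linear, and \citet{HW} develop the balancing approach for linear functionals of a regression. \citet{WS} treat the opposite case of a sparse propensity score. \citet{LWW} combine the two directions without knowing which model is correct, and also consider approximate sparsity. Theirs is the closest precedent for Example \ref{ex:one}, and the use of the other model's derivatives as test functions appears in their work and in SRR. These balancing methods choose values at the points of the estimation sample, and they rely on a residual having conditional mean zero given the variables used for that choice. In the BIF class, $m_a$ and $m_b$ may evaluate their arguments away from the sample points, and they may share noise with $S$. Our correction is a function learned from independent data, so neither feature matters.

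\citet{BCNZ} find the threshold of Example \ref{ex:decay} for a regression slope in linear models. For a general linear functional, they reach it when the regression is the sparser function. Under our conditions, Theorem \ref{th:upper} also covers the case of a sparser Riesz representer, and nonlinear links.

For generic learners, \citet{GYCF} remove the first-order estimation error when one nuisance function cannot be learned. \citet{Gu} attains $n^{-1/2}+\rho$ in the partially linear model. He extends the outcome branch of his method to linear functionals and the treatment branch to ATE. His optimal one-learner estimator uses the ordering of the approximation errors and is tuned with their sizes. These papers allow far more general learners than we do. Within sparse models, Theorem \ref{th:upper} gives both branches for every BIF parameter, adaptively and under moment conditions.

On the side of lower bounds, the term $s\log(p)/n$ is due to \citet{CG} in linear regression, and $\delta_a\delta_b$ is the structure-agnostic bound of \citet{BKW}. \citet{HS} obtain the mixed terms in the partially linear model, for a worst-case pair of learner classes. We follow their division of $\rho$ into separate testing problems. Theorem \ref{th:lower} concerns a fixed sparse model with arbitrary links. It also covers $s_c\gg\sqrt p$, where the sparse signal can be detected and two mixtures must be compared. This case is needed for Corollary \ref{cor}.

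Finally, the property in \eqref{eq:cal2} below is known in machine learning as multiaccuracy \citep{HKRR}. Obtaining such properties by exponential weights and averaging is an established technique \citep{GJNPR,CLNR}. The update is of exponentiated gradient type \citep{KW}, with truncation in the spirit of \citet{Cat}. What we need in addition is \eqref{eq:cal1}, which says that the correction is no larger than the unknown error it corrects. Lemma \ref{lem:lasso} follows the restricted strong convexity argument of \citet{NRWY} and SRR.

\section{Discussion}\label{sec:disc}

Several questions remain. When $n<p<n^2$ and $\rho$ is much larger than $\sqrt p/n$, we identify the root-$n$ threshold but not the exact slower rate. The lower bound assumes $s_c\log p\lesssim n/\log n$, and it does not cover Example \ref{ex:cont}. When one fit is inconsistent, we prove normality for $\wh\chi$, whereas for $\wh\chi_{\rm cf}$ we obtain only the rate.

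Our regularity conditions are of the same kind as those in Theorems 3 and 4 of SRR, but they are not nested with them. We ask for eight moments of $S$ and a quantitative continuity bound on $m_c$. Their results for linear links also allow dictionaries that are not sub-Gaussian. The proof of Theorem \ref{th:upper} uses the initial fits only through \eqref{eq:L8} and \eqref{eq:first}, so it applies to any other first stage with these properties. As with the lasso, the constant $A$ must be large enough, and we have not studied how to choose it from the data.

\section*{Appendix A: The estimators of the nuisance functions}

In Appendices A and B, constants $C$ depend only on $K$, $\alpha$, $A$ and the links. The constants $C_1$ and $B$, and those in \eqref{eq:holder}--\eqref{eq:taylor}, do not depend on $A$.

H\"older's inequality shows that $\|h\|_q\le C\|h\|_{q'}$ for $1\le q\le q'$, and that $\|h\|_4\le C\|h\|_{L_8}$. Write $Sfh=(S^{1/q}h)S^{1-1/q}f$ with $q=4-\alpha$, and note that $7/(8q)+1/4\le1/(2+\alpha)$. This gives
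\begin{equation}\label{eq:holder}
\begin{split}
\|Sfh\|_{L_{2+\alpha}}&\le C\|f\|_{L_8}\|h\|_{4-\alpha},\\
\|U_c(f,h)\|_{L_{2+\alpha}}&\le C(1+\|f\|_{L_8})\|h\|_{4-\alpha}.
\end{split}
\end{equation}
The links and their first two derivatives grow at most exponentially, and $\theta^\top\phi$ is sub-Gaussian. Hence, for every realization of $\cD_1$,
\begin{equation}\label{eq:L8}
\|\wt c\|_{L_8}+\max_j\|\psi_j^c\|_{L_8}\le C .
\end{equation}
For the same reason, if $|\theta^*|_2\le K$, $c^*=\varphi_c(\theta^{*\top}\phi)$ and $\Delta=\wt\theta_c-\theta^*$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|c^*-\wt c\|_{L_8}\le C|\Delta|_2,\qquad \|c^*-\wt c+\Delta^\top\psi^c\|_{L_8}\le C|\Delta|_2^2 .
\end{equation}
We also use the elementary inequality
\begin{equation}\label{eq:exp}
\exp(\pm[x]_1)\le1\pm x+x^2\qquad(x\in\mathbb R).
\end{equation}

\subsection*{The initial fits}

\begin{lemma}\label{lem:lasso}
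Under the assumptions of Theorem \ref{th:upper}, and for $A$ large enough, the following holds with probability tending to one. For each $c$ there is a vector $\Delta_c$ such that
\begin{equation}\label{eq:first}
\lambda|\Delta_c|_1\le Ce_c^2,\qquad G(c-\wt c)\le Ce_c^2,\qquad \|c-\wt c+\Delta_c^\top\psi^c\|_2\le C(\delta_c+e_c^2).
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $c$. Write $c=c^*+r$ as in Definition \ref{def:class}, with coefficient $\theta^*$. If $e=1$, take instead $\theta^*=0$ and $s=\delta=1$. In either case $G(r)\le C\delta^2$ and $\delta+\lambda\sqrt s\le2e$. Let $\Delta=\wt\theta-\theta^*$. By \eqref{eq:taylor}, it is enough to prove that $|\Delta|_2\le Ce$ and $\lambda|\Delta|_1\le Ce^2$.

\emph{The gradient.} The smooth part of \eqref{eq:lasso} has gradient $g$ at $\theta^*$, where
\[
g_j=\Pn_1(\zeta\phi_j)+\Pn_1[m_{\bar c}(O,\phi_j)]_{1/\lambda},\qquad \zeta=Sc^* .
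\]
We claim that, with probability tending to one,
\begin{equation}\label{eq:grad}
\max_j|g_j+\langle r,\phi_j\rangle|\le C_1\lambda .
\end{equation}
By \eqref{eq:mixed}, it suffices to compare the two averages with $E(\zeta\phi_j)$ and $Em_{\bar c}(O,\phi_j)$. For the second average, \eqref{eq:exp} and Chernoff's bound give a deviation of at most $\lambda\{1+Em_{\bar c}(O,\phi_j)^2\}$, except with probability $2e^{-\ell}=1/(np)$.

For the first average, note that $\|\zeta\|_{L_6}\le C$ and put $\tau=m^{1/4}$. With probability $1-O(m^{-1/2})$, no observation in $\cD_1$ has $|\zeta|>\tau$. The variable $X_j=\zeta1\{|\zeta|\le\tau\}\phi_j$ satisfies
\[
|EX_j-E(\zeta\phi_j)|\le\tau^{-2}E(|\zeta|^3|\phi_j|)\le Cm^{-1/2},\qquad E|X_j|^k\le Ck!\,(C\tau)^{k-2}\quad(k\ge2).
\]
Bernstein's inequality bounds $|(\Pn_1-P)X_j|$ by $C(\lambda+\tau\lambda^2)$, except with probability $2e^{-\ell}$. Since $\tau\lambda\le1$, a union bound proves \eqref{eq:grad}.

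\emph{The basic inequality.} Let
\[
\Gamma=\Pn_1\big(S\{\Phi(\wt\theta^\top\phi)-\Phi(\theta^{*\top}\phi)-c^*\Delta^\top\phi\}\big)\ge0 .
\]
Optimality of $\wt\theta$ gives $\Gamma+g^\top\Delta\le A\lambda(|\theta^*|_1-|\wt\theta|_1)$. At most $s$ entries of $\theta^*$ have size $\lambda$ or more, and the others have $\ell_1$ norm at most $s\lambda$. Hence
\[
|\theta^*|_1-|\wt\theta|_1\le2\sqrt s\,|\Delta|_2+2s\lambda-|\Delta|_1 .
\]
Also $|\langle r,\Delta^\top\phi\rangle|\le C\delta|\Delta|_2$. So if $A\ge2C_1$, then \eqref{eq:grad} implies
\begin{equation}\label{eq:cone}
\Gamma+\lambda|\Delta|_1\le C_2\,e\,(|\Delta|_2+e).
\end{equation}
It remains to show that $|\Delta|_2\le Ce$.

\emph{Curvature.} For a unit vector $\gamma$ define
\[
F_\gamma=\min(S,T)\,1\{|\theta^{*\top}\phi|\le T\}\min\{(\gamma^\top\phi)^2,T^2\}.
\]
By the Cauchy--Schwarz and Markov inequalities, $EF_\gamma\ge1/K-CT^{-1/2}$. Fix a constant $T$ for which this is at least $1/(2K)$. As a function of $\gamma^\top\phi$, the variable $F_\gamma$ is $2T^2$-Lipschitz and vanishes at zero. Symmetrization, contraction and the maximal inequality for sub-Gaussian averages therefore give
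\[
E\sup\{|(\Pn_1-P)F_\gamma|:\ |\gamma|_2=1,\ \lambda|\gamma|_1\le\kappa_1\}\le CT^2\kappa_1 .
\]
Choose the constant $\kappa_1$ so that the right side is at most $1/(8K)$. Since $0\le F_\gamma\le T^3$, the bounded differences inequality shows that, with probability tending to one, $\Pn_1F_\gamma\ge1/(4K)$ for all such $\gamma$.

Let $\kappa_2>0$ be the minimum of $\varphi'$ on $[-T(1+2K),T(1+2K)]$. For $|y|\le T$, $0\le t\le2K$ and real $x$, convexity gives
\[
\Phi(y+tx)-\Phi(y)-\varphi(y)tx\ge\tfrac12\kappa_2t^2\min(x^2,T^2).
\]
Thus $\Gamma\ge\kappa_2|\Delta|_2^2/(8K)$ whenever $\lambda|\Delta|_1\le\kappa_1|\Delta|_2$.

Suppose now that $|\Delta|_2>e$. If $2C_2e\le\kappa_1$, then \eqref{eq:cone} shows that the last bound applies and that $\Gamma\le2C_2e|\Delta|_2$. Hence $|\Delta|_2\le Ce$. If $2C_2e>\kappa_1$, then $|\Delta|_2\le2K\le Ce$ trivially.
\end{proof}

\subsection*{The calibration step}

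The next result makes no assumption of sparsity or correct specification.

\begin{proposition}\label{prop:cal}
Assume Condition M and $\lambda\le1$. Let $\wt c$ and the $\psi_j$ be fixed functions with $L_8$ norms bounded by a constant, and put $r=c-\wt c$. For $A$ large enough, the output of Section \ref{sec:cal} satisfies
\begin{align}
EG(v_c)&\le2G(r)+C/n,\label{eq:cal1}\\
E\max_j|\langle r-v_c,\psi_j\rangle|&\le C\lambda\{1+G(r)\}.\label{eq:cal2}
\end{align}
\end{proposition}

\begin{proof}
Let $E_t$ denote expectation given $O_1,\dots,O_{t-1}$. Since $|v_t|\le|u_t|$, we have $\|v_t\|_{L_8}\le C/\lambda$, so all the expectations below are finite. Write $U_c(\wt c+v_t,\psi_j)=U_c(\wt c,\psi_j)+S\psi_jv_t$. By \eqref{eq:mixed} and \eqref{eq:holder}, there is a constant $B$ such that
\[
E_tx_{tj}=\lambda\langle r-v_t,\psi_j\rangle,\qquad E_tx_{tj}^2\le\lambda^2V_t,\qquad V_t=B+B\|v_t\|_4^2 .
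\]
Note that $V_t\le B+2B^2+G(v_t)/2$. We take $A\ge B+2B^2$, so that $V_t-A\le G(v_t)/2$.

The derivative of the convex function $v^2/2+v^4/4$ is $v+v^3$. Since $u_t=v_t+v_t^3$, it follows that
\[
\langle r-v_t,u_t\rangle\le G(r)-G(v_t).
\]
Put $\beta=1/(1+A\lambda^2)$ and $\pi_t=\sum_jw_{tj}/\Omega_t\in[0,1]$. Then $1-\beta=\beta A\lambda^2$, and \eqref{eq:exp} gives
\begin{align*}
E_t\log\frac{\Omega_{t+1}}{\Omega_t}
&\le\sum_j\frac{w_{tj}}{\Omega_t}\big\{\beta(1+E_tx_{tj}+\lambda^2V_t)-1\big\}\\
&=\beta\lambda^2\big\{\langle r-v_t,u_t\rangle+\pi_t(V_t-A)\big\}
\ \le\ \beta\lambda^2\big\{G(r)-G(v_t)/2\big\}.
\end{align*}
Sum over $t$, and use $m\lambda^2=\ell$ and $\log\Omega_1\le1/n$:
\begin{equation}\label{eq:pot}
E\log\Omega_{m+1}+\frac{\beta\ell}{2m}\sum_tEG(v_t)\le\frac1n+\beta\ell\,G(r).
\end{equation}
Both terms on the left are nonnegative. Since $G$ is convex, $\ell\ge1$ and $1/\beta\le1+A$, this proves \eqref{eq:cal1}.

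For \eqref{eq:cal2}, the update rule shows that, for every $j$,
\[
\sum_t[x_{tj}]_1=\log w_{m+1,j}+\ell+m\log(1+A\lambda^2)\le\log\Omega_{m+1}+(1+A)\ell .
\]
Define $M_j=\sum_t(E_tx_{tj}-\lambda^2V_t-[x_{tj}]_1)$. By \eqref{eq:exp} and successive conditioning, $Ee^{M_j}\le1$. Jensen's inequality then gives $E\max_jM_j\le\log(2p)\le\ell$. Finally, $\sum_tE_tx_{tj}=m\lambda\langle r-v_c,\psi_j\rangle$. Therefore
\[
m\lambda\,E\max_j\langle r-v_c,\psi_j\rangle\le(2+A)\ell+\lambda^2\sum_tEV_t+E\log\Omega_{m+1}\le C\ell\{1+G(r)\},
\]
where the last step uses \eqref{eq:pot}. The test functions come in pairs of opposite sign, and $\ell/(m\lambda)=\lambda$. This proves \eqref{eq:cal2}.
\end{proof}

\section*{Appendix B: Proof of Theorem \ref{th:upper}}

We condition on $\cD_1$, on the event of Lemma \ref{lem:lasso}. All bounds are uniform on this event. Since $1/n\le e_c^2\le1$, Proposition \ref{prop:cal} gives, for both $c$,
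\begin{equation}\label{eq:vs}
G(v_c)=O_P(e_c^2),\qquad \max_j|\langle c-\wh c,\psi_j^{\bar c}\rangle|=O_P(\lambda).
\end{equation}
In particular $\|c-\wh c\|_2=O_P(e_c)$ and $\|v_c\|_4=O_P(e_c^{1/2})$. We prove the statements with $\rho_a$ in place of $\rho$. The estimator is symmetric in $a$ and $b$, so the theorem follows by passing to subsequences.

We use the inequality of \citet{vBE}: for $1\le q\le2$, the mean of $N$ independent copies of a centered variable $X$ has $L_q$ norm at most $2N^{1/q-1}\|X\|_{L_q}$.

\paragraph{The bias.} By \eqref{eq:mixed}, \eqref{eq:first} and \eqref{eq:vs},
\begin{equation}\label{eq:bias}
\begin{split}
|P\Upsilon(\wt a,\wh b)-\chi|&=|\langle a-\wt a,b-\wh b\rangle|\\
&\le|\Delta_a|_1\max_j|\langle b-\wh b,\psi_j^a\rangle|+C(\delta_a+e_a^2)\|b-\wh b\|_2=O_P(\rho_a).
\end{split}
\end{equation}

\paragraph{The effect of clipping.} The last term of \eqref{eq:est} is at most $H_a$ in absolute value, and $H_a=O_P(e_a^2)$ by Markov's inequality. For the middle term, let $X=\Pn_3U_a(\wt a,v_b)$ and $\nu=\Pn_3U_a(a,v_b)$. Then
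\[
|X-\nu|=|\Pn_3\{S(\wt a-a)v_b\}|\le\tfrac12H_b+\tfrac12\Pn_3\{S(\wt a-a)^2\}.
\]
It follows that
\[
|X-[X]_{H_b}|=(|X|-H_b)_+\le O_P(e_a^2)+(|\nu|-H_b/2)_+ .
\]
We claim that the last term is $o_P(n^{-1/2})$. Given $\cD_1$ and $\cD_2$, the variable $\nu$ has mean zero and variance at most $C\|v_b\|_{4-\alpha}^2/N$, by \eqref{eq:basic} and \eqref{eq:holder}. Recall that $\|v_b\|_4=O_P(1)$, and distinguish two events.

On $\{\|v_b\|_2\le1/\log n\}$, interpolation between the exponents $2$ and $4$ gives $\|v_b\|_{4-\alpha}=o_P(1)$. Hence $\nu=o_P(n^{-1/2})$ on this event.

On the complement, use $\|Sv_b^2\|_{L_{3/2}}\le C\|v_b\|_4^2$. The von Bahr--Esseen inequality gives $H_b\ge(\log n)^{-2}-O_P(n^{-1/3})$, while $\nu=O_P(n^{-1/2})$. So the probability that this event occurs and $|\nu|>H_b/2$ tends to zero. This proves the claim.

Since $\Upsilon(\wt a,\wh b)=\Upsilon(\wt a,\wt b)+U_a(\wt a,v_b)$, we conclude from \eqref{eq:bias} that
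\[
\wh\chi-\chi=(\Pn_3-P)\Upsilon(\wt a,\wh b)+O_P(\rho_a)+o_P(n^{-1/2}).
\]

\paragraph{Part (1).} We have $\wh\Upsilon-\Upsilon(\wt a,\wh b)=U_b(\wt b,v_a)$. By \eqref{eq:holder} and Young's inequality,
\[
(\Pn_3-P)U_b(\wt b,v_a)=O_P(e_a^{1/2}n^{-1/2})=O_P(e_a^2+n^{-2/3}).
\]
This gives the expansion. Moreover $\|\wh\Upsilon\|_{L_{2+\alpha}}=O_P(1)$, by \eqref{eq:holder}, \eqref{eq:L8} and Condition M. Hence $(\Pn_3-P)\wh\Upsilon=O_P(n^{-1/2})$.

\paragraph{Part (2).} Let $V=\Var(\wh\Upsilon\mid\cD_1,\cD_2)$, which is $O_P(1)$. The von Bahr--Esseen inequality with $q=1+\alpha/2$ gives $\wh V-V=o_P(1)$. Lyapunov's theorem applies conditionally on $\cD_1$ and $\cD_2$, uniformly on each event $\{\|\wh\Upsilon\|_{L_{2+\alpha}}\le M,\ V\ge1/M\}$. If $1/\wh V=O_P(1)$, the limiting probability of these events tends to one as $M\to\infty$. Together with part (1), this proves the normal limit.

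Now $e_a\to0$. With $h=\wt a-a$,
\[
\wh\Upsilon-\Upsilon(a,\wh b)=U_b(\wt b,v_a+h)+Sv_bh .
\]
The first term is $o_P(1)$ in $L_2$ by \eqref{eq:holder}. For the second, $\|Sv_bh\|_{L_2}^2\le\|v_b\|_4^2\{E(S^3h^4)\}^{1/2}$. For every $T>0$, H\"older's inequality gives
\[
E(S^3h^4)\le T^2\|h\|_4^4+C\,P(S>T)^{1/8}\le CT^2e_a^2+C/T .
\]
Thus $\|\wh\Upsilon-\Upsilon(a,\wh b)\|_{L_2}=o_P(1)$. Since $P\Upsilon(a,\wh b)=\chi$ by \eqref{eq:mixed}, both expansions in part (2) follow.

\paragraph{Part (3).} We have $\Upsilon(a,\wh b)-\Upsilon(a,b)=U_a(a,\wh b-b)$. By \eqref{eq:holder}, its $L_2$ norm is $O_P(e_b^{1/2})=o_P(1)$. So the claims about $\wh\chi$ and $\wh V$ follow from part (2). Averaging the three rotations gives the claim about $\wh\chi_{\rm cf}$. \qed

\section*{Appendix C: Proofs of the lower bounds}

Constants here depend only on $Q$ and the links, and on $\eta$ where indicated. Throughout, $n$ is large.

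\subsection*{Two families of laws}

By linear independence, there are bounded functions $g_a,g_b$ of $W$ such that, for each $c$,
\[
E_Q(Sg_c)=E_Q(S_cg_c)=0,\qquad E_Q(S_{\bar c}g_c)=-E_QS .
\]
Fix integers $k\ge1$ and $d\ge2$. Arrange $kd$ distinct Rademacher functions in an array $R_{l,j}$, with $l\le k$ and $j\le d$. For $I=(j_1,\dots,j_k)\in\{1,\dots,d\}^k$, put
\[
T_I=k^{-1/2}\sum_lR_{l,j_l},\qquad L=\min(\sqrt k,\,2\sqrt{\log n}),\qquad E_I=\{|T_I|\le L\}.
\]
Hoeffding's inequality gives $\mu(E_I^c)\le2n^{-2}$. Let $\mu_I=\mu(\cdot\,|E_I)$. Under $\mu_I$, the variable $T_I$ has mean zero and variance in $[1/2,1]$.

Let $0<x\le y\le\kappa_0/L$, where $\kappa_0$ is a small constant. Define
\[
u^a_I=\{\varphi_a(t_a+xT_I)-a_0\}1_{E_I},\qquad u^b_I=\{\varphi_b(t_b+yT_I)-b_0\}1_{E_I},
\]
choosing the intercepts $t_a,t_b$ so that both functions have $\mu$-mean zero. By the intermediate value theorem this is possible with $|t_c-\varphi_c^{-1}(c_0)|\le\kappa_0$, and the intercepts do not depend on $I$. On $E_I$, the two functions are increasing in $T_I$, with slopes of exact orders $x$ and $y$. Writing variances and covariances in terms of two independent copies of $T_I$, we obtain
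\begin{equation}\label{eq:us}
\begin{gathered}
|u_I^a|+|u_I^b|\le C\kappa_0,\qquad \int u_I^au_I^b\,d\mu_I\ge xy/C,\\
\int(u_I^a)^2d\mu_I\le Cx^2,\qquad \int(u_I^b)^2d\mu_I\le Cy^2.
\end{gathered}
\end{equation}
Take $\kappa_0$ so small that $|u_I^cg_c|\le1/4$ for both $c$. For $\sigma\in\{0,1\}$, let $P_I^\sigma$ have density
\begin{equation}\label{eq:dens}
1+\sigma u_I^a(Z)g_a(W)+u_I^b(Z)g_b(W)
\end{equation}
with respect to $Q\otimes\mu_I$.

Under $P_I^\sigma$ we have $\langle f,h\rangle=E_QS\int fh\,d\mu_I$. The identities \eqref{eq:basic} hold with $a=a_0+\sigma u_I^a$ and $b=b_0+u_I^b$. Therefore
\begin{equation}\label{eq:sep}
\chi=ES_0-\langle a,b\rangle=E_QS_0-E_QS\Big(a_0b_0+\sigma\int u_I^au_I^b\,d\mu_I\Big).
\end{equation}
This does not depend on $I$, and the values for $\sigma=0$ and $\sigma=1$ differ by at least $xy/C$.

Condition M holds because all the statistics are bounded and \eqref{eq:dens} is at most $3/2$. The density of $Z$ is at most $2$, so $\phi$ is sub-Gaussian. For unit vectors $\gamma$ we have $\int(\gamma^\top\phi)^2d\mu_I\ge1-C\mu(E_I^c)^{1/2}$. So Condition D holds as well.

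A nuisance function can belong to its class in two ways. If the array is part of the dictionary, both $a$ and $b$ are almost surely generalized linear functions with at most $k+1$ nonzero coefficients. For any array, they are also constants plus remainders, and by \eqref{eq:us} these have $G(u_I^a)\le Cx^2$ and $G(u_I^b)\le Cy^2$.

\begin{lemma}\label{lem:tv}
Let $\mathbf P^\sigma=d^{-k}\sum_I(P_I^\sigma)^{\otimes n}$. Then
\[
\operatorname{TV}(\mathbf P^0,\mathbf P^1)\le\frac4n+\Big\{\frac{Cnx^2}{d}\exp\Big(\frac{Cny^2}{k}\Big)\Big\}^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{A more informative experiment.} Let $\bar P_I^\sigma$ have density \eqref{eq:dens} with respect to $Q\otimes\mu$. Then $P_I^\sigma=\bar P_I^\sigma(\cdot\,|E_I)$ and $\bar P_I^\sigma(E_I^c)\le2n^{-2}$. Replacing $P_I^\sigma$ by $\bar P_I^\sigma$ thus costs at most $4/n$ in total.

The law $\bar P_I^\sigma$ is the equal mixture of the laws with densities $1+2u_I^bg_b$ and $1+2\sigma u_I^ag_a$, both of which take values in $[1/2,3/2]$. A sample of size $n$ from it can be simulated from $n$ draws of the first law and $n$ draws of the second, without knowing $I$ or $\sigma$. By Pinsker's inequality, it suffices to bound the Kullback--Leibler divergence $\mathrm{KL}$ from $\sigma=1$ to $\sigma=0$ for these $2n$ draws, with $I$ uniform.

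\emph{Reduction to an overlap.} The first $n$ draws have the same law under both hypotheses. Under $\sigma=0$, each later draw has conditional density $1$ given its predecessors. Under $\sigma=1$, it has conditional density $1+2g_aE(u_I^a\mid\text{predecessors})$.

From now on all expectations are under $\sigma=1$. Let $\cF$ be generated by all $2n$ draws. The chain rule, the bound of Kullback--Leibler divergence by chi-square divergence, and Jensen's inequality give
\[
\mathrm{KL}\le Cn\,E\int\{E(u_I^a\mid\cF)\}^2d\mu=Cn\,E\int u_I^au_{I'}^a\,d\mu ,
\]
where $I$ and $I'$ are conditionally independent draws from the posterior given $\cF$.

The function $u_I^a$ is a symmetric function of $k$ signs and has mean zero. Its Walsh coefficient on a set of $i\ge1$ of these signs is therefore a number $z_i$ depending only on $i$. If $I$ and $I'$ agree in $J$ positions, then
\[
\int u_I^au_{I'}^a\,d\mu=\sum_{i\ge1}\binom Jiz_i^2\le\frac Jk\sum_{i\ge1}\binom kiz_i^2\le Cx^2\,\frac Jk .
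\]
Hence $\mathrm{KL}\le Cnx^2\max_lP(j_l=j_l')$.

\emph{The overlap in one position.} We have $P(j_l=j'_l)=E\sum_jP(j_l=j\mid\cF)^2$. By Jensen's inequality, this can only increase if we also condition on the other entries of $I$. Fix those entries. Let $f_j$ be the density of the $2n$ draws when $j_l=j$, and let $\bar f=d^{-1}\sum_jf_j$. The conditional version of the expectation is
\[
\frac1{d^2}\sum_j\int\frac{f_j^2}{\bar f}\le\frac1{d^3}\sum_{j,j'}\int\frac{f_j^2}{f_{j'}}\le\frac1d\max_{j,j'}\int\frac{f_j^2}{f_{j'}},
\]
by convexity of $t\mapsto1/t$. If $I$ and $I''$ differ in one position, then $\int(T_I-T_{I''})^2d\mu=2/k$. Use the Lipschitz bound on $E_I\cap E_{I''}$ and boundedness elsewhere. For both $c$ this gives
\[
\int(u_I^c-u_{I''}^c)^2d\mu\le C(y^2/k+n^{-2}).
\]
The one-draw densities are at least $1/2$, so their chi-square divergences obey the same bound. Taking the product over the $2n$ draws, we get $\int f_j^2/f_{j'}\le C\exp(Cny^2/k)$. This proves the lemma.
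\end{proof}

\subsection*{Proof of Theorem \ref{th:lower}}

The construction is symmetric in $a$ and $b$, so assume $\epsilon_a\le\epsilon_b$. We first check that
\begin{equation}\label{eq:three}
\rho\le6\{\delta_a\delta_b+\epsilon_a^2+\epsilon_b\min(\delta_a,\epsilon_b)\}.
\end{equation}
If $\delta_a\le\epsilon_b$, then $\rho_a\le2\epsilon_a^2+3\delta_a\epsilon_b+\delta_a\delta_b$. If $\delta_a>\epsilon_b$ and $\delta_b\le\delta_a$, then $\rho_b\le2\epsilon_b^2+4\delta_a\delta_b$. If $\delta_b>\delta_a>\epsilon_b$, then $\rho_a\le6\delta_a\delta_b$. This proves \eqref{eq:three}.

We give one pair of priors for each nonzero term of \eqref{eq:three}. Let $\kappa_3>0$ be a small constant, depending also on $\eta$.

For the term $\delta_a\delta_b$, exchange the roles of $a$ and $b$ if necessary so that $\delta_a\le\delta_b$. Take $k=1$, $x=\kappa_3\delta_a$ and $y=\kappa_3\delta_b$, and use Rademacher functions outside the dictionary. Both nuisance functions are constants plus admissible remainders. We may take $d$ as large as we like, so Lemma \ref{lem:tv} gives $\operatorname{TV}\le5/n$. By \eqref{eq:sep}, the separation is at least a constant times $\delta_a\delta_b$.

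For the other two terms, use the dictionary, with $d=\lfloor(p-1)/k\rfloor\ge p/(2k)$. Take, respectively,
\[
(k,x_*,y_*)=(s_a-1,\ \epsilon_a,\ \epsilon_a)\qquad\text{and}\qquad(k,x_*,y_*)=(s_b-1,\ \min(\delta_a,\epsilon_b),\ \epsilon_b).
\]
In each case set
\[
x=\kappa_3\min\{x_*,\ p^{1/2-\eta}/\sqrt{nk}\},\qquad y=\kappa_3y_* .
\]
The assumed bound on $s_c$ gives $d\ge2$ and $yL\le2\kappa_3\le\kappa_0$. In the first case both functions are exactly sparse. In the second, $b$ is exactly sparse and $a$ is a constant plus an admissible remainder. So all the laws belong to $\mathcal P$.

Since $ny^2/k\le2\kappa_3^2n\lambda^2\le C\kappa_3^2\log p$, the expression in braces in Lemma \ref{lem:tv} is at most $Cp^{-2\eta+C\kappa_3^2}$. This tends to zero for small $\kappa_3$. Since $y_*\ge\sqrt{k/n}$, the separation is at least a constant times
\[
xy\ge\kappa_3^2\min(x_*y_*,\ p^{1/2-\eta}/n).
\]
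Choosing the best of the three pairs and using \eqref{eq:three} proves part (1).

For the term $n^{-1/2}$, let $g=\Upsilon(a_0,b_0)-E_Q\Upsilon(a_0,b_0)$ and $dQ_t=(1+tg)\,dQ$. For small $t$, the law $Q_t\otimes\mu$ has constant nuisance functions and belongs to $\mathcal P$. Its parameter is
\[
E_{Q_t}S_0-E_{Q_t}S_a\,E_{Q_t}S_b/E_{Q_t}S ,
\]
whose derivative at $t=0$ is $E_Qg^2>0$. If $t$ is a small multiple of $n^{-1/2}$, the sample laws at $0$ and $t$ are within total variation $1/2$.

Finally, suppose that two priors have separation $\xi$ and total variation distance $\mathrm{TV}$. Then any estimator errs by at least $\xi/2$, with probability at least $(1-\mathrm{TV})/2$, under one of them. Part (2) follows after decreasing $\kappa$. \qed

\subsection*{Proof of Corollary \ref{cor}}

Sufficiency follows from Theorem \ref{th:upper} and Remark \ref{rem:var}. For necessity, apply Theorem \ref{th:lower} with an exponent $\eta'$ so small that $p^{1/2-\eta'}/\sqrt n\to\infty$. If $\sqrt n\rho$ is unbounded, then so is $\sqrt n\underline\rho$, and part (1) follows.

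For part (2), suppose that $\sqrt n\rho$ stays bounded away from zero along a subsequence. The two priors then have values $\chi_0,\chi_1$ with $\sqrt n|\chi_1-\chi_0|$ bounded below, and the distance between their sample laws tends to zero. Put $X_i=(\check\chi-\chi_i)/\check\sigma$. Under the first sample law, both $X_0$ and $X_1$ converge in distribution to $\mathcal N(0,1)$. Hence
\[
E(\arctan X_0-\arctan X_1)\to0 .
\]
The integrand has constant sign, and $X_0$ and $X_1$ are tight. So $X_0-X_1=(\chi_1-\chi_0)/\check\sigma$ tends to zero in probability. This contradicts $\check\sigma=O_P(n^{-1/2})$. \qed

\end{document}
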